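# Dehn functions of subgroups of products of free groups: where uniform bounds exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a single polynomial bounds the Dehn function of every finitely presented subgroup of a direct product of four free groups, and of every subgroup of type $\mathcal F_k$ in a direct product of $n<2k$ free groups. By contrast, for every $k\ge2$, a product of $3k-1$ free groups has subgroups of type $\mathcal F_k$ whose Dehn functions exceed any prescribed polynomial. This settles one question of Ascari, Bertolotti, Italiano, Llosa Isenrich and Migliorini, and answers a second outside the range $2k\le n<3k-1$. The upper bounds come from deforming the linear data of a kernel over the reals. The lower bounds come from winding numbers of subdiscs of a filling.

## 1. Introduction

How much of the geometry of a subgroup of a direct product of free groups is controlled by the number of factors? With three factors, the Dehn function of a finitely presented subgroup is at most $N^9$ [ABILM1]. We determine how far this phenomenon extends.

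**Theorem A.** *There is a polynomial bounding the Dehn functions of all finitely presented subgroups of direct products of $n$ free groups if and only if $n\le4$.*

We first give some background, and then state two results on higher finiteness properties which together imply Theorem A.

### 1.1. Finiteness properties and Dehn functions of SPFs

As in [ABILM1], we abbreviate "subgroup of a direct product of free groups" to SPF. A group has type $\mathcal F_k$ if it has a classifying space with finite $k$-skeleton, so $\mathcal F_2$ means finitely presented. The finiteness type of an SPF records how it lies in the product [BHMS13, Koc10, Kuc14, CS26]. The stronger the finiteness type, relative to the number of factors, the closer the group is to a direct product.

Bridson conjectured that every finitely presented SPF $G$ has polynomially bounded Dehn function $\delta_G$. Dison [Dis08] asked whether one polynomial might serve for all of them. Llosa Isenrich and Tessera [LIT20] showed that it cannot, using examples with more and more factors.

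### 1.2. Uniform bounds

This left the following problems, which are Questions 1.4 and 1.5 of [ABILM1].

**Question 1.1.** If $n$ is fixed, do the finitely presented SPFs with $n$ factors share a polynomial upper bound on their Dehn functions?

**Question 1.2.** If $n$ and $k$ are fixed, do the SPFs of type $\mathcal F_k$ with $n$ factors share such a bound?

The main result of [ABILM1] is a positive answer for $k=n-1$. Sharper bounds are known for special families of kernels [CF17, KLI22, ABILM2, BGM25]. Theorem A answers Question 1.1. For Question 1.2, we show that about half of the finiteness assumed in [ABILM1] is enough, and that a third is not.

**Theorem B.** *There is an absolute constant $d$ with the following property. Let $k\ge2$, and let $G$ be a subgroup of type $\mathcal F_k$ in a direct product of $n$ free groups. If $n<2k$, or if $n=2k$ and $k$ is even, then $\delta_G(N)\preccurlyeq N^d$.*

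**Theorem C.** *For all $k\ge2$ and $d\ge1$, a direct product of $3k-1$ free groups of rank $k$ contains a coabelian subgroup $G$ of type $\mathcal F_k$ with $\delta_G(N)\succcurlyeq N^d$.*

Here *coabelian* means containing the commutator subgroup of the product. Theorem A is the case $k=2$ of these two results.

The range $n<2k$ is the one in which type $\mathcal F_k$ forces an SPF to be virtually coabelian [Kuc14]. So the case $n=2k$ of Theorem B, and in particular the case of four factors, goes beyond coabelian groups. Theorem C shows that no property $\mathcal F_k$ restores a uniform bound for coabelian SPFs, a bound asked about in [LIT20, Question 4].

We do not settle Question 1.2 when $2k<n<3k-1$, or when $n=2k$ with $k$ odd. The first open cases are $k=3$ and $n=6,7$. The constant in Theorem B comes from a compactness argument and is not explicit.

### 1.3. Methods

The kernel of a map $F_1\times\dots\times F_n\to\mathbb Z^r$ determines an arrangement of $n$ subspaces of $\mathbb R^r$. For type $\mathcal F_{n-1}$ every subspace is the whole space. In general the arrangement has moduli, and a uniform bound has to survive degeneration. We attach a filling exponent to every real arrangement and control it under limits and direct sums. Theorem C comes from perturbing one very degenerate arrangement.

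Several ingredients have precedents:

- Pushing fillings goes back to [GS02, Dis08, ABDDY13], and our version builds on that of [ABILM1].
- Passing from one scale to the next is in the spirit of [You13] and of the doubling technique of [ABILM1].
- Lemma 3.3 uses Morse theory as in [BB97].
- Factors are grouped into blocks in [KLI22].
- The link between vanishing winding numbers and maps through trees appears in [WY14, Züs15].

### Structure

Section 2 sets up filling in slabs and proves a pushing result. Section 3 treats arrangements of four subspaces, with one algebraic lemma postponed to the appendix. Section 4 proves Theorem B, and Section 5 proves Theorem C. Section 5 needs only Theorem 2.1 and can be read first.

## 2. Preliminaries

### 2.1. Subdirect products

A subgroup $G\le F_1\times\dots\times F_n$ is *subdirect* if it projects onto each factor, and *full* if it meets each factor non-trivially. It *virtually surjects to $k$-tuples* if its projection to any $k$ factors has finite index.

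**Theorem 2.1.** *Let $2\le k\le n$. A full subdirect product of $n$ finitely generated non-abelian free groups has type $\mathcal F_k$ if and only if it virtually surjects to $k$-tuples.*

The case $k=2$ is in [BHMS13]. In general, "only if" is in [Koc10] and "if" is in [CS26]; see also [Kuc26]. We need "if" only for coabelian groups, where it already follows from [Mei94].

### 2.2. Filling in slabs

Let $V$ be a finite-dimensional real normed space, and let $X$ be a metric space with a *height* $h\colon X\to V$. The *slab* $Y_r=Y_r(X)$ is the simplicial complex whose simplices are the finite subsets of $\{|h|\le r\}$ of diameter at most $r$. Paths are edge paths, with repetitions allowed. The area of a loop is the least number of triangles in a null-homotopy.

**Definition 2.2.** The pair $(X,h)$ has *degree $d$* if for every $r$ there are $r'\ge r$ and $C$ such that, for all $N\ge1$:

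- **(D0)** vertices of $Y_r$ at distance at most $N$ are joined by a path of length at most $CN^d$ in $Y_{r'}$;
- **(D1)** loops of length $N$ in $Y_r$ have area at most $CN^d$ in $Y_{r'}$.

Degree $d$ implies every larger degree. A product of trees with zero height has degree 2. A finitely presented group $H$ with zero height has degree $d$ if $\delta_H\preccurlyeq N^d$.

If $H$ is finitely generated and $h$ is a homomorphism with discrete image, then each slab lies within bounded distance of $\ker h$. So if $(H,h)$ has degree $d$, then $\ker h$ is finitely presented and $\delta_{\ker h}\preccurlyeq N^d$.

### 2.3. Arrangements and their models

An *arrangement* $\mathcal V=(V;V_1,\dots,V_n)$ consists of subspaces $V_j$ whose sum is $V$.

**Definition 2.3.** A *$\lambda$-model* of $\mathcal V$ is a product $X=T_1\times\dots\times T_n$ with the $\ell^1$-metric and a height $h=\sum h_j$. Each $T_j$ is the vertex set of a tree whose edges have a common length at most 1, and $h_j\colon T_j\to V$ satisfies:

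- **(M1)** $h_j(y)-h_j(x)$ lies within $\lambda$ of $V_j$ and has norm at most $\lambda\operatorname{dist}(x,y)+\lambda$;
- **(M2)** for all $x\in T_j$ and $v\in V_j$, there is $y$ with $\operatorname{dist}(x,y)\le\lambda|v|+\lambda$ and $|h_j(y)-h_j(x)-v|\le\lambda$.

For $L\ge1$, dividing distances and heights by $L$ gives another $\lambda$-model $X/L$, and $Y_r(X/L)=Y_{Lr}(X)$.

Fix a decomposition $\mathcal V=\mathcal V^1\oplus\dots\oplus\mathcal V^s$, with $s=1$ unless stated otherwise. Let $\mathbb F_j^p$ be free on an alphabet with infinitely many letters of each height $v\in V_j^p$ with $|v|\le1$. Let $\mathbb F_j$ be the free product of the $\mathbb F_j^p$. The group $\prod_j\mathbb F_j$, with its height homomorphism, is a *standard model*. For $s=1$ it is a 1-model.

**Lemma 2.4.** *Let $X'$ be a standard model and $X$ a $\lambda$-model of $\mathcal V$, and let $S\subset X$ be finite. There are maps $i\colon S\to X'$ and $p\colon X'\to X$ that are $(K,K)$-coarsely Lipschitz, change heights by at most $K$, and satisfy $\operatorname{dist}(pi(x),x)\le K$. The constant $K$ is independent of $X$ and $S$. For $s=1$ it depends only on $\lambda$ and $n$.*

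*Proof.* Fix $o\in S$ and a point $o'\in X'$ of the same height. Measure heights relative to these points, and work in one factor. After changing $h_j$ by at most $\lambda$, its values lie in $V_j$.

The subtree spanned by the projection of $S$ is uniformly quasi-isometric to a finite tree with unit edges: keep only the vertices whose depth is a multiple of a suitable integer. Embed this tree in $\mathbb F_j$, starting at $o'_j$. Send each edge to a non-empty word of bounded length and the correct height, using new letters for every edge. This defines $i$, and it defines $p$ on the image subtree.

Extend $p$ outwards one edge at a time. If $p(x)$ has bounded height error, then (M2) supplies an image for the next vertex, at bounded distance from $p(x)$ and with height error at most $2\lambda$. Thus errors do not accumulate. ∎

Consequently, bounds on lengths and areas in the slabs of one standard model hold uniformly in all $\lambda$-models. We say that *$\mathcal V$ has degree $d$* if a standard model does. This does not depend on the norm.

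**Remark 2.5.** If $\mathcal V\oplus\mathcal W$ has degree $d$, then so does $\mathcal V$. Indeed, deleting the letters of $\mathcal W$ is a Lipschitz retraction of standard models which projects heights.

### 2.4. Pushing fillings

**Proposition 2.6.** *Let $H$ be a group with the word metric of a possibly infinite generating set, and let $h\colon H\to V$ be a homomorphism that is bounded on the generators. Let $H_1,\dots,H_n$ be pairwise commuting normal subgroups. Let $Z_j\subset H_j$ be bounded subsets such that the product of the free groups $F(Z_j)$, with heights given by $h$, is a model of an arrangement $\mathcal V'$ in a subspace $V'\le V$.*

*If $\mathcal V'$ and $(H,\,h\bmod V')$ have degree $d$, then $(H,h)$ has degree $d^3+d$.*

*Proof.* Fix a linear projection $\pi\colon V\to V'$. For a simplex $\sigma$ in a fixed slab of $(H,\,h\bmod V')$, put
$$X_\sigma=\prod_jF(Z_j\times\sigma).$$
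The rule $(z,g)\mapsto gzg^{-1}$ defines a homomorphism $\iota\colon X_\sigma\to H$. Choose $g\in\sigma$, and give $X_\sigma$ the height $\varphi\mapsto h(\iota\varphi)+\pi h(g)$. This is a $\lambda$-model of $\mathcal V'$, with $\lambda$ independent of $\sigma$.

The map $\varphi\mapsto\iota(\varphi)g$ changes heights by a bounded amount. It is uniformly Lipschitz, because multiplying $\varphi$ by $(z,g')$ multiplies its image on the right by $(g^{-1}g')z(g^{-1}g')^{-1}$. Another choice of $g$ changes the map and the height by bounded amounts. Moreover, $X_\tau\subset X_\sigma$ for every face $\tau$ of $\sigma$.

Given a loop of length $N$ in a slab of $(H,h)$, fill it in a slab of $(H,\,h\bmod V')$ with $O(N^d)$ triangles. All vertices of this filling have height $O(N^d)$. Make the following choices in slabs of bounded thickness, using trivial choices on the boundary:

- for each vertex $g$, a point of $X_{\{g\}}$ at distance $O(N^d)$ from the identity;
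- for each edge $\tau$, a path of length $O(N^{d^2})$ in $X_\tau$ between the chosen points;
- for each triangle $\sigma$, a filling of area $O(N^{d^3})$ in $X_\sigma$ of the chosen paths.

Map these pieces to $H$. Neighbouring pieces agree up to bounded distance, so they can be joined by strips of linear area. This proves (D1), and the first two choices prove (D0). ∎

## 3. Kernels in products of four free groups

This section proves the following result.

**Theorem 3.1.** *There is an absolute constant $d_0$ such that every arrangement of four subspaces, any two of which span, has degree $d_0$.*

The proof has four steps.

1. **Change of scale.** A filling estimate at a single scale bounds the degree.
2. **Limits.** Degrees are finite, and they are locally bounded as the arrangement varies.
3. **Four lines.** Arrangements of four lines in $\mathbb R^2$ or $\mathbb C^2$ have uniformly bounded degree.
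4. **Direct sums.** The degree of a direct sum is controlled by the sums of at most four summands.

The Jordan normal form then finishes the proof.

### 3.1. Change of scale

Let $\kappa$ be such that every $q\in V$ is a sum of vectors $v_j\in V_j$ with $\sum|v_j|\le\kappa|q|$.

**Lemma 3.2.** *Let $n\le r_1\le r_2$, $M\ge(2\kappa+3)r_2$ and $1\le c\le c'$. Suppose that in every 1-model of $\mathcal V$:*

- *(a) vertices of $Y_n$ at distance at most $M^2$ are joined by a path of length at most $M^c$ in $Y_{r_1}$;*
- *(b) loops of length at most $3M^c$ in $Y_{r_1}$ have area at most $M^{c'}$ in $Y_{r_2}$.*

*Then $\mathcal V$ has degree $c'+1$. Condition (a) alone implies (D0) with exponent $c$.*

*Proof.* Consider a disc in the slab $Y_{Mr_2}$ of a 1-model, with boundary in $Y_n$. By (M2), each interior vertex can be moved into $Y_n$ by a distance of at most $\kappa Mr_2+n$. Adjacent vertices are then at distance at most $M^2$. Replace the interior edges using (a) and the triangles using (b). We obtain a disc in $Y_{r_2}$ with the same boundary, whose area has grown by a factor of at most $M^{c'}$.

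Now let $X$ be the standard model, and take a loop of length $N$ in $Y_r(X)$. Put $L=\max\{1,r/n\}$ and $t=\lceil\log_MN\rceil$. The loop lies in $Y_n(X/L)$ and bounds a fan of $N$ triangles in $Y_{M^tr_2}(X/L)$.

Apply the first paragraph in the 1-models $X/(LM^{i})$, for $i=t-1,\dots,0$. The result lies in $Y_{Lr_2}(X)$ and has area at most $NM^{c't}\le M^{c'}N^{c'+1}$. Starting instead from a single edge gives (D0). ∎

### 3.2. Limits of arrangements

**Lemma 3.3.** *If any $n-2$ of the $V_j$ span $V$, then $\mathcal V$ has finite degree. If any $n-1$ of them span, then (D0) holds with some exponent.*

*Proof.* By Lemmas 2.4 and 3.2, it suffices to prove the relevant conditions in the standard model with an arbitrary function of $N$ in place of $CN^d$. Use a Euclidean norm, and regard the model as a cube complex.

No $q\ne0$ is orthogonal to $n-2$ of the $V_j$. By compactness there is $c>0$ such that, for every $q$, three different factors contain letters $s_1,s_2,s_3$ with $\langle h(s_i),q\rangle\le-c|q|$. If $|q|\ge5/c$, $|q'|\le|q|$ and $|q'-q|\le2$, then
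$$|q'+h(s_i)|\le|q|-c/2.$$

Take a square diagram whose boundary has heights of norm at most $R$, where $R\ge5/c$. Let $x$ be a vertex whose height $q$ has maximal norm, and suppose $|q|>R$. We remove $x$ in three moves.

1. Each square at $x$ spans a cube with one of the $s_i$. Push it across that cube.
2. The squares at $x$ now come in adjacent pairs $(a,s_i),(a,s_l)$. Cancel such a pair if $i=l$. Otherwise push it across the cube $(a,s_i,s_l)$.
3. The remaining squares at $x$ have the form $(s_i,s_l)$. Remove them by cancellation and by pushing across the cube $(s_1,s_2,s_3)$.

The area grows by a bounded factor, and every new vertex has height of norm at most $|q|-c/2$.

A loop of length $N$ has a diagram of area $O(N^2)$ with heights $O(N)$. So after a number of steps bounded in terms of $N$, all heights have norm at most $R$. For paths the same argument needs only two letters $s_1,s_2$. ∎

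**Lemma 3.4.** *If $\mathcal V$ has degree $d$, then every arrangement sufficiently close to it in the product of Grassmannians has degree $2d^2+d+2$.*

*Proof.* Write the nearby subspaces as $A_jV_j$, with $A_j\in\mathrm{GL}(V)$ and $\|A_j^{\pm1}-1\|\le\eta\le1$. Let $(X,h)$ be a 1-model of the nearby arrangement, and let $o\in X$. The heights
$$\tilde h_j(x)=h_j(o_j)+A_j^{-1}\big(h_j(x)-h_j(o_j)\big)$$
make $X$ a 2-model of $\mathcal V$. They satisfy $|\tilde h(x)-h(x)|\le\eta(\operatorname{dist}(o,x)+n)$.

Since $\mathcal V$ has degree $d$, conditions (a) and (b) of Lemma 3.2 hold for $\tilde h$ with $c=2d+1$ and $c'=2d^2+d+1$, for all large $M$. Here the slab thicknesses are independent of $M$, and we may allow the given vertices and loops to have heights larger by 1.

Fix such an $M$, and take $o$ to be one of the given vertices. The resulting paths and discs lie in a ball about $o$ whose radius does not depend on $\eta$. For small $\eta$, the two heights differ by at most 1 on that ball. So (a) and (b) hold for $h$ in slightly thicker slabs, and Lemma 3.2 applies. ∎

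### 3.3. Four lines

**Lemma 3.5.** *There is an absolute constant $d_1$ such that every arrangement of four distinct $\mathbb K$-lines in $\mathbb K^2$, for $\mathbb K\in\{\mathbb R,\mathbb C\}$, has degree $d_1$.*

*Proof.* Such an arrangement is determined by its cross-ratio $\tau\in\mathbb K\setminus\{0,1\}$. By Lemmas 3.3 and 3.4, one degree works on each compact set of values of $\tau$.

When $\tau$ tends to $0$, $1$ or $\infty$, we can renumber the lines and choose coordinates so that they are spanned by
$$(1,0),\quad(1,\varepsilon_1),\quad(0,1),\quad(\varepsilon_2,1),\qquad|\varepsilon_1|=|\varepsilon_2|=\varepsilon\to0.$$
The height on the standard model is then
$$h=(x_1+x_2+\varepsilon_2x_4,\ \ x_3+x_4+\varepsilon_1x_2),$$
for homomorphisms $x_j\colon\mathbb F_j\to\mathbb K$. By Lemma 3.3, there is $e\ge2$ such that $(\mathbb K;\mathbb K,\mathbb K)$ satisfies (D0) with exponent $e$ and $(\mathbb K;\mathbb K,\mathbb K,\mathbb K)$ has degree $e$.

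*Claim.* For every $r$ there are $r'$ and $C$, independent of $\varepsilon$, such that the following holds whenever $CN^e\le1/\varepsilon$. Vertices of $Y_r$ at distance at most $N$ are joined by a path of length at most $CN^e$ in $Y_{r'}$. Loops of length $N$ in $Y_r$ have area at most $C\varepsilon^{-2}$ in $Y_{r'}$.

After a translation, the path or loop starts at the identity. On the ball of radius $1/\varepsilon$, the height is within bounded distance of $(x_1+x_2,\,x_3+x_4)$. To obtain the path, apply (D0) first in $\mathbb F_1\times\mathbb F_2$ and then in $\mathbb F_3\times\mathbb F_4$.

For a loop, let $\gamma'$ and $\gamma''$ be its projections to these two products. All pairs $(\gamma'(s),\gamma''(t))$ have bounded height. So at cost $O(N^2)$ we may replace the loop by $\gamma'$ followed by $\gamma''$. By symmetry it suffices to fill $\gamma'$.

Let $T$ be the free group on letters of all heights $y\in\mathbb K$ with $|y|\le1$, and put $m=\lceil2/\varepsilon\rceil$. Map the letter $y$ to $(s_3^m,s_4^m)\in\mathbb F_3\times\mathbb F_4$, where $s_3,s_4$ are letters with
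$$x_4(s_4)=-x_3(s_3)=y/(m\varepsilon_2).$$
The height $h$ pulls back to $(x_1+x_2+y,\ \varepsilon_1x_2)$ on $\mathbb F_1\times\mathbb F_2\times T$.

With the first coordinate as height, this product is a model of $(\mathbb K;\mathbb K,\mathbb K,\mathbb K)$. Fill $\gamma'$ there with $O(N^e)$ triangles. The filling has diameter $O(N^e)$, so $\varepsilon_1x_2$ is bounded on it. Subdivide each edge of $T$ into $m$ pieces and map to $\prod\mathbb F_j$. Each triangle becomes $O(m)$ triangles in a slab of bounded thickness. This proves the claim.

By Lemma 2.4, the claim holds in all 1-models, with constants independent of $\varepsilon$. For small $\varepsilon$, Lemma 3.2 therefore applies with
$$c=2e+1,\qquad M=\lfloor\varepsilon^{-1/(ce+1)}\rfloor,\qquad c'=3(ce+1).$$
The resulting degree does not depend on $\varepsilon$. ∎

### 3.4. Direct sums

Iterating Proposition 2.6 bounds the degree of a direct sum, but the bound grows with the number of summands. We remove this dependence using a presentation in which no relation involves more than four summands.

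For $p=1,\dots,s$, let $A^p$ be an abelian group with subgroups $A_1^p,\dots,A_n^p$, any $n-2$ of which generate it. Let $E_j^p$ be a free group with an epimorphism onto $A_j^p$. For $P\subset\{1,\dots,s\}$, let $E_j^P$ be the free product of the $E_j^p$ with $p\in P$, and put
$$\Gamma_P=\ker\Big(\prod_jE_j^P\to\bigoplus_pA^p\Big).$$
We omit $P$ when it is the whole index set. An element of $\Gamma$ is *sparse* if it lies in some $\Gamma_P$ with $|P|\le4$.

**Lemma 3.6.** *The group $\Gamma$ is generated by its sparse elements. Defining relations are the triangle relations $\gamma\cdot\gamma'=(\gamma\gamma')$, where $\gamma$ and $\gamma'$ lie in a common $\Gamma_P$ with $|P|\le4$.*

The proof is in the appendix.

**Proposition 3.7.** *Let $\mathcal V=\mathcal V^1\oplus\dots\oplus\mathcal V^s$, and suppose that any $n-2$ subspaces span in each summand. If every sum of at most four summands has degree $d$, then $\mathcal V$ has degree $d^2+2$.*

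*Proof.* Let $X$ be the standard model for this decomposition, and take $E_j^p=\mathbb F_j^p$, so that $\Gamma=\ker h$. For each sparse $\gamma$, choose a path from $1$ to $\gamma$ of length $O(|\gamma|^d)$. Choose it in a fixed slab of $\prod_j\mathbb F_j^P$, with $P$ minimal. A triangle relation between elements of length at most $L$ then gives a loop of area $O(L^{d^2})$ in a fixed slab.

For $v\in V_j^p$, fix a word $w_j^p(v)\in\mathbb F_j^p$ of height $v$ and length at most $|v|+1$. Fix linear maps $B_j^p\colon V\to V_j^p$ with $\sum_{j,p}B_j^p=-\mathrm{id}$, and put
$$u(q)=\Big(\prod_pw_j^p(B_j^pq)\Big)_{j=1}^n.$$
We push a vertex $g$ of height $q$ to $g\,u(q)\in\Gamma$. The pushed endpoints of an edge labelled $a$ differ by $u(q)^{-1}a\,u(q+h(a))$.

To push edges and squares uniformly, we treat heights as variables. The *type* of a letter is the pair $(j,p)$ for which it lies in $\mathbb F_j^p$. For edges of type $(j,p)$, let $\Pi=V\times V_j^p$ be the space of parameters $(q,h(a))$. Apply Lemma 3.6 with $A_l^t=\operatorname{Hom}(\Pi,V_l^t)$, taking $E_l^t$ to be free on this set. Add to $E_j^p$ one further letter $\mathbf a$, whose height is the second projection. Call the resulting kernel $\Gamma^\Pi$.

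An actual edge determines a point $\xi\in\Pi$ and a specialisation $\Gamma^\Pi\to\Gamma$, given on letters by $f\mapsto w_l^t(f(\xi))$ and $\mathbf a\mapsto a$. This map sends each $\Gamma^\Pi_P$ into $\Gamma_P$. It sends any fixed element to an element of length $O(1+|q|)$.

The elements $u(q)^{-1}a\,u(q+h(a))$ are specialisations of a single element of $\Gamma^\Pi$. Factor that element into sparse elements, once for each type. Specialising pushes every edge to a path of length $O((1+|q|)^d)$.

For a square labelled $a,b$, use the space $\Pi'$ of parameters $(q,h(a),h(b))$ and two further letters $\mathbf a,\mathbf b$. The parameters of its four edges depend linearly on $\Pi'$. Precomposition therefore carries the four edge factorisations into $\Gamma^{\Pi'}$, compatibly with specialisation. There they form a relation between sparse elements which depends only on the types of $a$ and $b$.

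By Lemma 3.6, this relation follows from finitely many triangle relations. There are finitely many types, so every pushed square has area $O((1+|q|)^{d^2})$.

Finally, a loop of length $N$ in a slab can be filled in $X$ by $O(N^2)$ squares of height $O(N)$. Pushing moves its boundary by a bounded amount and produces a filling of area $O(N^{d^2+2})$. Pushing a geodesic gives (D0). ∎

### 3.5. Conclusion

*Proof of Theorem 3.1.* In this proof, "bounded" means bounded by an absolute constant.

Proposition 2.6 applies to the standard model of a direct sum, with $H_j=\mathbb F_j$ and with $Z_j$ the letters of one summand. By Lemma 3.5, sums of at most four arrangements of four lines therefore have bounded degree. By Proposition 3.7, all finite sums of such arrangements have bounded degree.

Next suppose that the four subspaces are pairwise complementary. In suitable coordinates they are
$$W\oplus0,\qquad0\oplus W,\qquad\{(x,x)\},\qquad\{(x,Tx)\},$$
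where $T\in\mathrm{GL}(W)$ does not have the eigenvalue 1. If $T$ is semisimple, this is a sum of arrangements of four real or complex lines. In general, the real Jordan form shows that conjugates of $T$ converge to its semisimple part. Conjugating $T$ does not change the isomorphism type of the arrangement, so Lemma 3.4 gives a bounded degree.

For a general arrangement, Remark 2.5 allows us to add a summand $(\mathbb R^t;\mathbb R^t,\mathbb R^t,\mathbb R^t,\mathbb R^t)$. So assume that $\dim V=2v$ and that $\dim V_j\ge v$ for all $j$.

For each pair $i\ne j$, the spaces $V_i$ and $V_j$ contain complementary $v$-dimensional subspaces. This is a Zariski-open condition, so generic $v$-dimensional subspaces $V_j'\le V_j$ are pairwise complementary. Apply Proposition 2.6 to the standard model, with $V'=V$ and with $Z_j$ the letters whose heights lie in $V_j'$. ∎

## 4. Generalisation to other SPFs

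*Proof of Theorem B.* **Reductions.** Replace each factor $F_j$ by the projection of $G$. If $G\cap F_j=1$, delete that factor. If $F_j$ is cyclic and meets $G$ non-trivially, then $G$ is virtually $\mathbb Z\times G'$, where $G'$ has type $\mathcal F_k$ and lies in the remaining factors. These operations lower $n$, so they preserve the hypothesis. They affect the Dehn function by at most a quadratic term.

We may thus assume that $G$ is a full subdirect product of finitely generated non-abelian free groups. If $n\le k$, then $G$ has finite index by Theorem 2.1. So assume $n>k$. Then $G$ virtually surjects to $k$-tuples.

Put $c=2$ if $n<2k$, and $c=3$ if $n=2k$. For each $j$, split the other indices into $c$ sets of size at most $k-1$. For each such set, the elements of $G$ that are trivial on it project to a finite-index subgroup of $F_j$. Taking iterated commutators, as in [Kuc14], shows that $G$ contains $\gamma_c$ of a finite-index subgroup of $F_j$. After passing to finite-index subgroups, we may assume that $\gamma_c(F_j)\le G$ for all $j$.

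**The coabelian step.** Let $H=G\prod_j[F_j,F_j]$. It has finite index in the kernel of an epimorphism $h\colon\prod F_j\to\mathbb Z^r$. Put $m=n-k$. Since $H$ virtually surjects to $k$-tuples, the images of any $m$ factors span $\mathbb R^r$.

By hypothesis, either $n\ge2m+1$, or $n=2m$ with $m$ even. So we can split the indices into three blocks of size $\lceil m/2\rceil$ and a fourth block of size at least $\lfloor m/2\rfloor$. Any two blocks together contain at least $m$ indices.

Apply Proposition 2.6 to $\prod F_j$, using the products over the four blocks and their finite generating sets. By Theorem 3.1, $\delta_H\preccurlyeq N^{d'}$ for an absolute constant $d'$. If $c=2$, then $G=H$ and we are done.

**The central step.** Suppose that $n=2k$. The subgroups $[F_j,F_j]$ are central modulo $\prod\gamma_3(F_j)\le G$. So $G$ is normal in $H$, with finitely generated abelian quotient. Consider the map $\chi\colon H\to(H/G)\otimes\mathbb R$. We claim that $\chi([F_i,F_i])$ spans the target for every $i$.

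Let $\psi\colon H\to\mathbb R$ be a homomorphism vanishing on $G$ and on $[F_i,F_i]$, and let $j\ne i$. Split the remaining indices into two sets of size $k-1$. For $a,b$ in a suitable finite-index subgroup of $F_j$, choose $u,v\in G$ with $u_j=a$ and $v_j=b$, where $u$ is trivial on the first set and $v$ on the second.

Then $[u,v]\in G$ is supported on $\{i,j\}$, so $\psi([a,b])=0$. The map $(a,b)\mapsto\psi([a,b])$ is bi-additive on $F_j$, so it vanishes identically. Hence $\psi$ vanishes on every $[F_j,F_j]$, and $\psi=0$. This proves the claim.

Apply Proposition 2.6 and Theorem 3.1 to $(H,\chi)$, with $H_j=[F_j,F_j]$ for $j\le4$, and with finite sets $Z_j$ whose images span. The Dehn function of $\ker\chi$ is then bounded by a polynomial of absolute degree. Since $G$ has finite index in $\ker\chi$, this completes the proof. ∎

**Remark 4.1.** Theorem B extends, with exponent $4d$, to full subdirect products $G$ of non-abelian limit groups. By [Koc10], such a group of type $\mathcal F_k$ virtually surjects to $k$-tuples, and so does its preimage $\widetilde G$ in a product of free groups. The proof above uses only this property. Then $\delta_G(N)\preccurlyeq\delta_{\widetilde G}(N^4)$ by [ABILM1, Proposition 4.7].

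## 5. Lower bounds

### 5.1. Winding numbers of subdiscs

Fix $d>3$. Let $D$ be a closed disc triangulated by unit equilateral triangles, with area measure $\mu$. All functions, paths and subdiscs are piecewise linear. We take level sets at generic values, so that in a given subdisc they consist of disjoint circles and properly embedded arcs.

Let $f,g\colon D\to\mathbb R$. A subdisc $E$ *encloses* an open axis-parallel rectangle if the loop $(f,g)|_{\partial E}$ avoids the rectangle and has non-zero winding number around it. Define
$$\Phi(f,g)=\sup\Big\{\frac{W^d}{\mu(E)}:E\text{ encloses a square of side }W\Big\},$$
with $\sup\emptyset=0$. This quantity is symmetric and is unaffected by changes of sign. We use three elementary facts.

- **(W1)** If $f$ and $g$ are $\Lambda$-Lipschitz, then $\Phi(f,g)\le\Lambda^2(2\sup|f|)^{d-2}$. Indeed, the image of $E$ contains the square, so $W^2\le\Lambda^2\mu(E)$. In particular, $\Phi$ is finite.
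- **(W2)** If $(f,g)$ factors through a tree, then $\Phi(f,g)=0$.
- **(W3)** If a loop in $E$ avoids a square and winds non-trivially around it, then some subdisc of $E$ encloses that square. To see this, decompose the loop into simple loops.

**Lemma 5.1.** *We have $\Phi(sf,g)\le2s\,\Phi(f,g)$ for $0<s\le1$, and $\Phi(sf,g)\le s^d\Phi(f,g)$ for $s\ge1$.*

*Proof.* If $E$ encloses a square of side $W$ for $(sf,g)$, then it encloses a $(W/s)\times W$ rectangle for $(f,g)$. This gives the second inequality.

For the first, divide the rectangle into $m=\lfloor1/s\rfloor\ge1/(2s)$ squares by levels of $f$. Making the levels generic costs an arbitrarily small loss in size. Cut $E$ along the arcs of these level sets, ignoring the circles.

Each piece is a subdisc whose boundary lies in a single closed band between consecutive levels, or in one of the two outer bands. Winding numbers add, so each of the $m$ squares is enclosed by a piece belonging to its own band. One of these $m$ pieces has area at most $\mu(E)/m$. ∎

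A *box of size $W$* is a subdisc bounded by four consecutive arcs on which $f,g,f,g$ are constant. We require that opposite values differ by at least $W$, and that none of the four values is an integer. Let $\Phi^\square(f,g)$ be the supremum of $W^d/\mu(R)$ over boxes $R$ of size $W$.

**Lemma 5.2.** *We have $\Phi(f,g)\le C\,\Phi^\square(f,g)$, where $C$ depends only on $d$.*

*Proof.* A *corner of size $W$* is a subdisc bounded by three arcs $A,B,Z$, where $f=s$ on $A$, $g=t$ on $B$, and $(f,g)(Z)$ avoids $(s-W,s+W)\times(t-W,t+W)$. The arc $A$ traverses half of the vertical axis of this square algebraically once. So the corner encloses one of the two adjacent quadrants, which is a square of side $W$.

Conversely, suppose that $E$ encloses a square of side $W$, and choose a generic point $(s,t)$ near its centre. The winding number is the signed count of points of $\partial E$ with $f=s$ and $g>t$. The arcs of $\{f=s\}$ pair boundary points of opposite signs. So one such arc has its endpoints on opposite sides of $g=t$. By parity, an arc of $\{g=t\}$ runs from this arc to $\partial E$. The two arcs cut off a corner of size $W/3$.

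Now take a corner of size $W'>2\delta$. Choose a generic level $t'$ between the values of $g$ at the two ends of $A$, with $\delta<|t'-t|<2\delta$. This level meets $A$ an odd number of times and misses $B$. Hence it contains an arc $B'$ from $A$ to $Z$. Similarly, a level of $f$ contains an arc $A'$ from $B$ to $Z$.

If $A'$ meets $B'$, then subarcs of $A,B',A',B$ bound a box of size $\delta$. Otherwise $A'$ and $B'$ cut off two disjoint corners of size $W'-2\delta$.

Iterate this $m$ times with $\delta=W/(12m)$. We find that $E$ contains either a box of size $\delta$, or $2^m$ disjoint subdiscs enclosing squares of side $W/6$. Therefore
$$\Phi\le\max\{(12m)^d\,\Phi^\square,\ 6^d2^{-m}\,\Phi\}.$$
Choose $m$ with $2^m>6^d$, and use the finiteness of $\Phi$. ∎

**Lemma 5.3.** *There is $C$, depending only on $d$, such that*
$$\Phi(f_1+f_2,g)\le C\max\{\Phi(f_1,g),\ \Phi(f_2,g),\ \Phi(f_1,f_2)\}.$$

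*Proof.* By Lemma 5.2, it suffices to show the following: a box $R$ of size $W$ for $(f_1+f_2,g)$ contains a subdisc enclosing a square of side $W/100$ for one of the three pairs. Suppose not.

Normalise $W=1$ and put $\eta=1/100$. After adding a constant to $f_1$, we have $f_1+f_2=0$ on a side $A$ of $R$, and $f_1+f_2\ge1$ on the opposite side $A'$.

Tile the $(f_1,g)$-plane by squares of side $\eta$, and let $Q$ be an open tile. By (W3), the angle about the centre of $Q$ has a continuous real lift on $R\setminus(f_1,g)^{-1}(Q)$. Extend this lift over $R$, and use it to replace the map on the preimage of $Q$ by a map to $\partial Q$.

Doing this for every tile gives a map from $R$ to the grid which is within $\eta$ of $(f_1,g)$ in each coordinate. It lifts to the universal cover of the grid, which is a tree.

The two sides on which $g$ is constant have disjoint images in this tree. Hence the preimage of some point separates them, and so it contains a connected set meeting $A$ and $A'$. Near this set there is a path $\alpha$ from $A$ to $A'$ on which $|f_1-c_1|\le2\eta$, for some constant $c_1$. In the same way there is a path $\beta$ from $A$ to $A'$ on which $|f_2-c_2|\le2\eta$.

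Close up $\alpha$ and $\beta$ along $A$ and $A'$, and map the resulting loop to the $(f_1,f_2)$-plane. Choose $b\in\{1/4,3/4\}$ with $|b-c_1-c_2|\ge1/4$. The loop avoids the two squares of side $\eta$ centred at $(c_1\pm4\eta,\ b-c_1)$.

The segment joining their centres misses the images of $A$, $A'$ and $\beta$, and $\alpha$ crosses it algebraically once. So the loop winds non-trivially around one of the two squares. By (W3), this is a contradiction. ∎

Induction on the number of summands gives the following.

**Corollary 5.4.** *If $f$ and $g$ are sums of at most $m$ functions in total, then $\Phi(f,g)$ is at most $C(d,m)$ times the maximum of $\Phi$ over all pairs of these summands.*

### 5.2. The groups

Let $F$ be free of rank $k$, and write $[g]\in\mathbb Z^k$ for the image of $g$ in the abelianisation. Fix rational linear forms $\ell_1,\dots,\ell_{2k-1}$ on $\mathbb R^k$, any $k$ of which are independent. Define maps $A_t^0\colon(\mathbb R^k)^k\to\mathbb R^k$ by
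$$A_t^0(u_1,\dots,u_k)=(\ell_t(u_1),\dots,\ell_t(u_k)).$$

Given $\varepsilon>0$, choose rational linear maps $A_t$ whose matrix entries are within $\varepsilon$ of those of $A_t^0$. Choose them so that any $k$ of the $3k-1$ maps $u_1,\dots,u_k,A_1,\dots,A_{2k-1}$ together give an isomorphism of $(\mathbb R^k)^k$. This is possible because the condition is Zariski-open and non-empty: it holds for $A_t=\sum_ac_{ta}u_a$ with $(c_{ta})$ a Cauchy matrix. Put
$$G=\big\{(g_1,\dots,g_k,g_1',\dots,g_{2k-1}')\in F^{3k-1}:\ [g_t']=A_t([g_1],\dots,[g_k])\text{ for all }t\big\}.$$
This group is coabelian and virtually surjects to $k$-tuples. By Theorem 2.1 it has type $\mathcal F_k$.

Fix a finite generating set of $G$. A loop of length $L$ can be filled by a triangulated disc $D$ with $O(\delta_G(L)+L)$ triangles. Its vertices are labelled by elements of $G$, with adjacent labels at bounded distance.

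Each coordinate of the labelling extends to a uniformly Lipschitz map from $D$ to the Cayley tree of $F$, which is geodesic on edges. Composing with the abelianisation, extended linearly over edges, gives maps
$$x_1,\dots,x_k,\ z_1,\dots,z_{2k-1}\colon D\to\mathbb R^k.$$
Each of these factors through a tree. Write $x_{a,i}$ and $z_{t,a}$ for their coordinates, and put
$$\Psi=\max_{a,b,i,j}\Phi(x_{a,i},x_{b,j}).$$

**Proposition 5.5.** *If $\varepsilon$ is small enough in terms of $d$, $k$ and the forms $\ell_t$, then $\Psi$ is bounded independently of $D$.*

*Proof.* We write $C$ for constants depending only on $d$, $k$ and the $\ell_t$. We write $C'$ for constants that may also depend on $G$ and its generators, but not on $D$.

The equation $z_t=A_t(x)$ holds at the vertices of $D$. Hence
$$\ell_t(x_a)=z_{t,a}+\varepsilon y_{t,a}+e_{t,a}.\tag{1}$$
Here $y_{t,a}$ is a linear combination of the $x_{b,j}$ with coefficients of absolute value at most 1, and $e_{t,a}$ is uniformly bounded and uniformly Lipschitz.

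Expand $\Phi(\ell_t(x_a),\ell_t(x_b))$ using (1) and Corollary 5.4. There are three kinds of pairs.

- The pair $(z_{t,a},z_{t,b})$ contributes 0, by (W2).
- A pair containing a function $e$ contributes at most $C'$, by (W1).
- Every other pair contains a function $\varepsilon y$. Up to a function $e$, its partner is a linear combination of the coordinates of $x$ with bounded coefficients. By Lemma 5.1 and Corollary 5.4, this pair contributes at most $2\varepsilon(C\Psi+C')$.

It follows that
$$\Phi(\ell_t(x_a),\ell_t(x_b))\le C\varepsilon\Psi+C'.\tag{2}$$

Now let $R$ be a box of size $W$ for $(x_{a,i},x_{b,j})$. On the Cayley tree, a coordinate of the abelianisation takes each non-integer value on a discrete set. So the whole vector $x_a$ is constant on each of the two sides where $x_{a,i}$ is constant. Its two values differ by a vector $\Delta_a$ with $|\Delta_a|\ge W$. The other two sides similarly give a vector $\Delta_b$ with $|\Delta_b|\ge W$.

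Any $k$ of the forms $\ell_t$ are independent. So there is $c>0$ such that every vector $\Delta$ satisfies $|\ell_t(\Delta)|\ge c|\Delta|$ for at least $k$ of the $2k-1$ indices. Some index $t$ therefore works for both $\Delta_a$ and $\Delta_b$. For this $t$, the disc $R$ encloses a square of side $cW$ for $(\ell_t(x_a),\ell_t(x_b))$.

Together with (2) and Lemma 5.2, this gives $\Psi\le C\varepsilon\Psi+C'$. Since $\Psi$ is finite, the proposition follows when $C\varepsilon\le1/2$. ∎

### 5.3. Conclusion

*Proof of Theorem C.* Choose $\varepsilon$ as in Proposition 5.5. Number the factors from $1$ to $3k-1$, and let $K=\{g\in G:g_1=1\}$. The projection of $K$ to every other factor has finite index.

Let $a$ be the first generator of $F$. Choose $u,v\in G$ with $(u_1,u_2)=(a^p,1)$ and $(v_1,v_2)=(1,a^p)$, for some $p\ge1$. After taking powers, we may assume that $u_j$ and $v_j$ lie in the $j$th projection of $K$ for all $j\ne1$.

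The $j$th coordinate of $[u^N,v^N]$ is a product of $N^2$ conjugates of $[u_j,v_j]\in K$. The conjugators are words of length at most $2N$ in $u_j$ and $v_j$, and they lift to $K$. So $[u^N,v^N]$ equals a word $w_N$ of length $O(N^3)$ in a fixed finite subset of $K$.

Include this subset, together with $u$ and $v$, in the generating set. Let $D$ fill the loop $u^Nv^Nu^{-N}v^{-N}w_N^{-1}$. Along $\partial D$, the pair $(x_{1,1},x_{2,1})$ first traces the boundary of a square of side $pN$, and then stays on the line $x_{1,1}=0$. So $D$ encloses that square, and
$$N^d\le\Psi\,\mu(D)\le C'\big(\delta_G(C'N^3)+N^3\big).$$
Thus $\delta_G(N)\succcurlyeq N^{d/3}$. Since $d>3$ was arbitrary, the theorem follows. ∎

*Proof of Theorem A.* Take $k=2$ in Theorems B and C, and note that a product of five free groups embeds in a product of $n$ free groups for every $n\ge5$. ∎

## Appendix A. Proof of Lemma 3.6

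Let $\widetilde\Gamma$ be the group given by the stated presentation. It contains $\Gamma_P$ for every $P$ with $|P|\le4$, and it maps to $\Gamma$. We use the following notation.

- An element of some $\Gamma_{\{p\}}$ is called *pure*.
- $R_j^P\le\Gamma_P$ is the kernel of $E_j^P\to\bigoplus A^p$.
- $C_j$ is the union of the $R_j^P$ with $|P|\le2$.
- $K_j$ is the set of elements with trivial $j$th coordinate that lie in some $\Gamma_P$ with $|P|\le2$.

By hypothesis, $\Gamma_{\{p\}}$ maps onto $E_j^p\times E_l^p$ whenever $j\ne l$.

Each $\Gamma_P$ is generated by its pure elements and the groups $R_j^P$. Moreover, $R_j^P$ is generated by conjugates of elements of $C_j\cap R_j^P$ by products of pure elements. So the pure elements and the sets $C_j$ generate both $\Gamma$ and $\widetilde\Gamma$, and $\widetilde\Gamma\to\Gamma$ is onto. Projecting to the summands also shows that each element of $K_j$ is a product of pure elements of $K_j$ and elements of sets $C_l$ with $l\ne j$.

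**Step 1. Centralisers.** We show that $K_j$ commutes in $\widetilde\Gamma$ with $y=wcw^{-1}$, whenever $c\in C_j$ and $w$ is a product of $m$ pure elements. For $m=0$, this is a relation in some $\Gamma_P$ with $|P|\le4$.

For $m>0$, write $y=xy'x^{-1}$ with $x$ pure, and assume that $K_j$ commutes with $y'$. It suffices to consider two kinds of elements $t\in K_j$.

- If $t$ is pure, then $x^{-1}tx\in K_j$. So $t$ commutes with $y$.
- If $t\in C_l$ with $l\ne j$, write $x=x'x''$. Here $x'$ and $x''$ are pure, $x'$ has trivial $l$th coordinate, and $x''\in K_j$. Then $y=x'y'x'^{-1}$, and $t$ commutes with both $x'$ and $y'$.

Let $M_j$ be generated by all such elements $y$. It is normalised by the pure elements and by $C_j$, and it is centralised by $C_l\subset K_j$ for $l\ne j$. So $M_j$ is normal, and it is centralised by the normal closure of $K_j$.

**Step 2. A crossed module.** Lifting each $E_j^p$ to $\Gamma_{\{p\}}$ gives a homomorphism $E_j\to\widetilde\Gamma/\langle\!\langle K_j\rangle\!\rangle$. It is onto, because every element of $C_j$ is congruent modulo $K_j$ to a product of pure elements. Composing it with the $j$th projection gives the identity of $E_j$, so it is an isomorphism.

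By Step 1, the conjugation action of $\widetilde\Gamma$ on $M_j$ therefore factors through $E_j$. Thus the projection $\partial\colon M_j\to E_j$ is a crossed module, with image $R_j$.

**Step 3. The map $\partial$ is injective.** For each $p$, choose a classifying space for $A_j^p$ whose 1-skeleton is the rose of $E_j^p$. Let $\mathcal B$ be the product of these spaces. Then $\pi_1(\mathcal B^{(1)})=E_j$ and $\pi_2(\mathcal B,\mathcal B^{(1)})=R_j$.

By Whitehead's theorem [Whi49], $\pi_2(\mathcal B^{(2)},\mathcal B^{(1)})$ is the free crossed $E_j$-module on the 2-cells. Its quotient by the boundaries of the 3-cells is $\pi_2(\mathcal B,\mathcal B^{(1)})$.

A 2-cell involves at most two factors of $\mathcal B$, so its boundary word lies in $C_j$. Sending each 2-cell to this word defines a morphism from the free crossed module to $M_j$. On a subproduct indexed by a set $P$ with $|P|\le3$, this morphism is the boundary map to $R_j^P\le\Gamma_P\le\widetilde\Gamma$. Indeed, both maps are equivariant and agree on the 2-cells.

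Every 3-cell lies in such a subproduct, so its boundary is killed. We obtain an equivariant section $R_j\to M_j$ of $\partial$ whose image contains $C_j$. This section is therefore onto, and $\partial$ is injective.

**Step 4. Conclusion.** The quotient $\widetilde\Gamma/M_1\cdots M_n$ is generated by the images of the abelian groups $\Gamma_{\{p\}}/\prod_jR_j^{\{p\}}$. These images commute, since a commutator of pure elements lies in $\prod_jR_j^P$ for some $P$ with $|P|\le2$. The direct sum of these abelian groups is $\Gamma/\prod_jR_j$.

Hence the kernel of $\widetilde\Gamma\to\Gamma$ lies in $M_1\cdots M_n$. By Step 3, this subgroup maps injectively to $\prod_jR_j$. So the kernel is trivial. ∎

## References

[ABDDY13] A. Abrams, N. Brady, P. Dani, M. Duchin, R. Young, Pushing fillings in right-angled Artin groups, *J. Lond. Math. Soc.* 87 (2013).

[ABILM1] D. Ascari, F. Bertolotti, G. Italiano, C. Llosa Isenrich, M. Migliorini, Dehn functions of subgroups of products of free groups. Part I: Uniform upper bounds, arXiv:2406.19860.

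[ABILM2] D. Ascari, F. Bertolotti, G. Italiano, C. Llosa Isenrich, M. Migliorini, Dehn functions of subgroups of products of free groups. Part II: Precise computations, arXiv:2502.03180.

[BB97] M. Bestvina, N. Brady, Morse theory and finiteness properties of groups, *Invent. Math.* 129 (1997).

[BGM25] N. Brady, P. Goswami, R. Merrell, Isoperimetric behavior of generalized Stallings–Bieri groups, arXiv:2509.09939.

[BHMS13] M. Bridson, J. Howie, C. Miller, H. Short, On the finite presentation of subdirect products and the nature of residually free groups, *Amer. J. Math.* 135 (2013).

[CF17] W. Carter, M. Forester, The Dehn functions of Stallings–Bieri groups, *Math. Ann.* 368 (2017).

[CS26] T. Cohen, M. Shusterman, Virtual surjection and the $n$-$(n+1)$-$(n+2)$ theorem for discrete groups, arXiv:2607.18079.

[Dis08] W. Dison, *Isoperimetric functions for subdirect products and Bestvina–Brady groups*, PhD thesis, Imperial College London, 2008.

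[GS02] S. Gersten, H. Short, Some isoperimetric inequalities for kernels of free extensions, *Geom. Dedicata* 92 (2002).

[KLI22] R. Kropholler, C. Llosa Isenrich, Dehn functions of coabelian subgroups of direct products of groups, *J. Lond. Math. Soc.* 107, 123–152.

[Koc10] D. Kochloukova, On subdirect products of type $FP_m$ of limit groups, *J. Group Theory* 13 (2010).

[Kuc14] B. Kuckuck, Subdirect products of groups and the $n$-$(n+1)$-$(n+2)$ conjecture, *Q. J. Math.* 65 (2014).

[Kuc26] B. Kuckuck, Finiteness properties of fibre products over virtually nilpotent quotients, arXiv:2609.08911.

[LIT20] C. Llosa Isenrich, R. Tessera, Residually free groups do not admit a uniform polynomial isoperimetric function, *Proc. Amer. Math. Soc.* 148 (2020).

[Mei94] H. Meinert, The geometric invariants of direct products of virtually free groups, *Comment. Math. Helv.* 69 (1994).

[Whi49] J. H. C. Whitehead, Combinatorial homotopy II, *Bull. Amer. Math. Soc.* 55 (1949).

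[WY14] S. Wenger, R. Young, Lipschitz homotopy groups of the Heisenberg groups, *Geom. Funct. Anal.* 24 (2014).

[You13] R. Young, Filling inequalities for nilpotent groups through approximations, *Groups Geom. Dyn.* 7 (2013).

[Züs15] R. Züst, Some results on maps that factor through a tree, *Anal. Geom. Metr. Spaces* 3 (2015).
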